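\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Vanishing interfaces without barriers]{Vanishing interfaces without barriers: a short proof of an asymmetric fast reaction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $\partial_tu=\Delta u-ku^mv$, $\partial_tv=-kuv$ with $m>1$ and segregated initial data. Tsukamoto proved that, as $k\to\infty$, $u$ tends uniformly to a solution of the heat equation and $v$ disappears at every positive time. We give a short proof of this theorem. It treats Dirichlet and Neumann conditions together, and it needs neither barriers nor a comparison principle for the system. One dissipation term in an energy identity makes the reaction small in $L^1$, and an integration in time turns this into uniform convergence.
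\end{abstract}
\maketitle

\section{Introduction}

When two substances consume each other at a large rate $k$, they can hardly coexist, and an interface separates them. The fast reaction limit $k\to\infty$ determines what becomes of this interface. The classical results concern balanced systems, where a linear combination of the two equations is free of $k$ and the limit is a problem of Stefan type. We refer to Evans \cite{Evans}, to Hilhorst, van der Hout and Peletier \cite{HHP}, and to Eymard, Hilhorst, van der Hout and Peletier \cite{EHHP}.

Asymmetric reaction terms admit no such cancellation. Iida, Monobe, Murakawa and Ninomiya \cite{IMMN} found that the interface may then vanish, move or stay at rest, according to the exponents in the reaction terms. Their model for the first behavior is
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_k=\Delta u_k-ku_k^mv_k &\text{in }Q_T:=\Omega\times(0,T),\\
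\partial_tv_k=-ku_kv_k &\text{in }Q_T,\\
u_k(\cdot,0)=u_0,\quad v_k(\cdot,0)=v_0 &\text{in }\Omega,
\end{cases}
\end{equation}
which they treated for $m>3$. Tsukamoto reached $m>2$ in \cite{T23} and the whole range $m>1$ in \cite{T26a}, with uniform convergence. More recently, he classified the limits for general monomial reactions \cite{T26b}. For \eqref{eq:system} with continuous $v_0$, Theorem~1.1(i) of that paper gives convergence in $L^r(\Omega)$ for finite $r$, which is weaker than the conclusion of \cite{T26a}.

The purpose of this paper is to prove the two main theorems of \cite{T26a} by a much shorter argument. Throughout, $\Omega\subset\R^n$ is a bounded domain with $C^2$ boundary, $T>0$, $m>1$, $S_T:=\partial\Omega\times(0,T)$, and
\begin{equation}\label{eq:data}
u_0\in C(\overline\Omega),\quad v_0\in L^\infty(\Omega),\quad
u_0,v_0\ge0,\quad u_0v_0\equiv0,\quad u_0\not\equiv0.
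\end{equation}

\begin{theorem}\label{thm:D}
Assume \eqref{eq:data} and $u_0=0$ on $\partial\Omega$. Let $(u_k,v_k)$ solve \eqref{eq:system} with $u_k=0$ on $S_T$, and let $u_\infty\in C(\overline{Q_T})\cap C^\infty(Q_T)$ be the unique classical solution of
\[
\partial_tu_\infty=\Delta u_\infty\ \text{ in }Q_T,\qquad
u_\infty=0\ \text{ on }S_T,\qquad u_\infty(\cdot,0)=u_0.
\]
Then, as $k\to\infty$, $u_k\to u_\infty$ uniformly in $\overline{Q_T}$, and $v_k\to0$ uniformly in $\overline{\Omega_0}\times[\tau,T]$ whenever $\Omega_0\Subset\Omega$ and $0<\tau<T$.
\end{theorem}

\begin{theorem}\label{thm:N}
Assume \eqref{eq:data}. Let $(u_k,v_k)$ solve \eqref{eq:system} with $\partial_\nu u_k=0$ on $S_T$, and let $u_\infty\in C(\overline{Q_T})\cap C^\infty(Q_T)$ be the unique classical solution of
\[
\partial_tu_\infty=\Delta u_\infty\ \text{ in }Q_T,\qquad
\partial_\nu u_\infty=0\ \text{ on }S_T,\qquad u_\infty(\cdot,0)=u_0.
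\]
Then, as $k\to\infty$, $u_k\to u_\infty$ uniformly in $\overline{Q_T}$, and $v_k\to0$ uniformly in $\overline\Omega\times[\tau,T]$ whenever $0<\tau<T$.
\end{theorem}

In \cite{T26a}, the Neumann theorem also assumes $u_0\in C^1(\overline\Omega)$ and $\partial_\nu u_0=0$. We do not need these conditions.

Let us describe the argument and compare it with the earlier ones. The proof in \cite{T26a} builds one-dimensional barriers from the Stefan limit of a balanced system and lifts them to annuli. It then uses a comparison principle for the system to carry a lower bound for $u_k$ along a chain of annuli, with an extra geometric step at a Neumann boundary. We replace all of this by two observations on the reaction term $f_k=ku_k^mv_k$.

The first is that an energy identity bounds the integral of $u_k^2f_k$ by $C/k$, away from $t=0$. So the reaction is negligible where $u_k>\delta$. Where $u_k\le\delta$, it is at most $\delta^{m-1}|\partial_tv_k|$, which has a small integral because $m>1$. Hence $f_k\to0$ in $L^1(Q_T)$. The energy identity and the splitting at a level $\delta$ appear in \cite[Lemmas~2.1 and~3.1]{T26b}, where this $L^1$ convergence is proved for continuous $v_0$. That proof discards the dissipation term $ku_k^2f_k$ and works with the bound on $\partial_tu_k$, a cutoff function and a further integration by parts. Keeping the term reduces the matter to one pointwise inequality.

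The second observation supplies the uniform convergence, which a source small in $L^1$ does not give by itself. The time integral of $f_k$ is bounded at each point, so it is small in $L^n(\Omega)$ as well. This suffices for the uniform convergence of $\int_0^tu_k\,ds$, the quantity that determines $v_k$. It follows that $f_k$ is exponentially small wherever $u_\infty\ge\e$, and elsewhere the bound $0\le u_k\le u_\infty$ is already enough. Integration in time is a familiar device for Stefan problems and is used in \cite{EHHP}. A similar use of it, for the balanced system in one dimension, occurs in \cite[Lemma~2.2]{T26a}.

Section~2 contains the energy estimate and the $L^1$ convergence of the reaction term. Section~3 contains the proof of both theorems. The only results we quote are three textbook facts about the linear heat equation.

\section{Energy estimate and the reaction term}

Fix one of the two boundary conditions. Let $e^{t\Delta}$ be the corresponding heat semigroup, and put $X=H^1_0(\Omega)$ in the Dirichlet case and $X=H^1(\Omega)$ in the Neumann case. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The facts we need are the following.

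\begin{enumerate}
\item[(H1)] The operators $e^{t\Delta}$ preserve nonnegativity and are contractions on every $L^p(\Omega)$. Moreover, $\|e^{t\Delta}g\|_\infty\le C_0t^{-1/2}\|g\|_n$ for $0<t\le T$, with $C_0=C_0(\Omega,T)$. See \cite[Chapters~1 and~2]{Davies}.

\item[(H2)] The function $u_\infty(t)=e^{t\Delta}u_0$ belongs to $C(\overline{Q_T})\cap C^\infty(Q_T)$ and is the unique classical solution named in the theorems \cite[Chapters~3 and~5]{Lunardi}. By the strong maximum principle and Hopf's lemma \cite[Chapter~3]{PW}, it is positive in $\Omega\times(0,T]$, and in $\overline\Omega\times(0,T]$ in the Neumann case.

\item[(H3)] For $z_0\in L^2(\Omega)$ and $g\in L^2(Q_T)$, the problem $\partial_tz=\Delta z+g$, $z(0)=z_0$, with the chosen boundary condition, has the unique solution
\[
z(t)=e^{t\Delta}z_0+\int_0^te^{\sigma\Delta}g(t-\sigma)\,d\sigma
\]
in $C([0,T];L^2(\Omega))$. For every $\tau\in(0,T)$, and also for $\tau=0$ if $z_0\in X$, we have $z\in H^1(\tau,T;L^2(\Omega))\cap C([\tau,T];X)$, and $\|\nabla z\|_2^2$ is absolutely continuous on $[\tau,T]$. For almost every $t$, the equation may be tested with any element of $X$, and
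\[
\|\partial_tz\|_2^2+\frac12\frac{d}{dt}\|\nabla z\|_2^2=\int_\Omega g\,\partial_tz\,dx .
\]
See \cite[Th\'eor\`eme~3.6]{Brezis}.
\end{enumerate}

Set $M=\|u_0\|_\infty$ and $V=\|v_0\|_\infty$. We choose a representative of $v_0$ on $\overline\Omega$ such that $0\le v_0\le V$ and $u_0v_0=0$ at every point. Define
\[
f_k=ku_k^mv_k,\qquad
w_k(x,t)=\int_0^tu_k(x,s)\,ds,\qquad
w_\infty(x,t)=\int_0^tu_\infty(x,s)\,ds .
\]
All that we use about a solution of \eqref{eq:system} is that $u_k$ is nonnegative and continuous on $\overline{Q_T}$, that
\begin{equation}\label{eq:v}
v_k=v_0e^{-kw_k},
\end{equation}
and that $u_k$ solves the linear problem in (H3) with $z_0=u_0$ and the bounded source $g=-f_k$. In particular, classical solutions are covered. By (H3),
\begin{equation}\label{eq:duhamel}
u_\infty(t)-u_k(t)=\int_0^te^{\sigma\Delta}f_k(t-\sigma)\,d\sigma .
\end{equation}
Together with (H1) and \eqref{eq:v}, this gives
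\begin{equation}\label{eq:basic}
0\le u_k\le u_\infty\le M,\qquad
f_k(x,t)=0\quad\text{if }u_0(x)>0 .
\end{equation}

\begin{lemma}\label{lem:energy}
For all $k>0$ and $\tau\in(0,T)$,
\[
\int_\tau^T\!\!\int_\Omega u_k^2f_k\,dx\,dt\le\frac{(m+1)\|u_0\|_2^2}{4\tau k}.
\]
\end{lemma}

\begin{proof}
We drop the index $k$ from $u_k$, $v_k$ and $f_k$, and set
\[
E(t)=\frac12\|\nabla u\|_2^2+\frac1{m+1}\int_\Omega uf\,dx\ge0 .
\]
Since $uf=ku^{m+1}v$ and $\partial_tv=-kuv$, we have
\[
\partial_t(uf)=(m+1)f\,\partial_tu-ku^2f .
\]
Hence, by (H3), $E$ is locally absolutely continuous on $(0,T]$ and
\begin{equation}\label{eq:dissipation}
E'=-\|\partial_tu\|_2^2-\frac{k}{m+1}\int_\Omega u^2f\,dx\le0 .
\end{equation}
Testing the equation with $u$ and using $m+1\ge2$, we also get
\[
\frac14\frac{d}{dt}\|u\|_2^2=-\frac12\|\nabla u\|_2^2-\frac12\int_\Omega uf\,dx\le-E .
\]
Therefore
\[
\frac{k}{m+1}\int_\tau^T\!\!\int_\Omega u^2f\,dx\,dt
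\le E(\tau)\le\frac1\tau\int_0^\tau E\,dt\le\frac{\|u_0\|_2^2}{4\tau}.
\qedhere
\]
\end{proof}

We next estimate the total amount of $u_k$ consumed at a point,
\[
r_k(x):=\int_0^Tf_k(x,t)\,dt .
\]

\begin{lemma}\label{lem:reaction}
We have $0\le r_k\le M^{m-1}V$, and $\|r_k\|_1\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from
\[
f_k=u_k^{m-1}(-\partial_tv_k),\qquad \int_0^T(-\partial_tv_k)\,dt\le V .
\]
Let $\delta>0$. As $u_\infty$ is uniformly continuous, there is $\tau\in(0,T)$ such that $u_\infty\le u_0+\delta$ for $t\le\tau$. By \eqref{eq:basic}, a point where $f_k>0$ and $u_k>\delta$ must then have $t>\tau$. Distinguishing the cases $u_k\le\delta$ and $u_k>\delta$, we obtain
\begin{equation}\label{eq:split}
f_k\le\delta^{m-1}(-\partial_tv_k)+\delta^{-2}\,\mathbf 1_{\{t>\tau\}}\,u_k^2f_k
\qquad\text{in }Q_T .
\end{equation}
We integrate over $Q_T$ and apply Lemma~\ref{lem:energy}:
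\[
\|r_k\|_1\le\delta^{m-1}V|\Omega|+\frac{(m+1)\|u_0\|_2^2}{4\delta^2\tau k}.
\]
Since $\tau$ does not depend on $k$ and $m>1$, the second claim follows on letting $k\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Proof of the main theorems}

We first convert Lemma~\ref{lem:reaction} into a pointwise statement about $v_k$.

\begin{lemma}\label{lem:v}
If $K\subset\overline{Q_T}$ is compact and $w_\infty>0$ on $K$, then $kv_k\to0$ uniformly on $K$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:duhamel} in time and exchange the two integrals. By (H1),
\[
0\le w_\infty(t)-w_k(t)
=\int_0^te^{\sigma\Delta}\Bigl(\int_0^{t-\sigma}f_k(s)\,ds\Bigr)d\sigma
\le\int_0^Te^{\sigma\Delta}r_k\,d\sigma
\le2C_0\sqrt T\,\|r_k\|_n .
\]
Lemma~\ref{lem:reaction} gives $\|r_k\|_n^n\le\|r_k\|_\infty^{n-1}\|r_k\|_1\to0$. As $w_k$ and $w_\infty$ are continuous, $w_k\to w_\infty$ uniformly in $\overline{Q_T}$. Thus there is $c>0$ such that $w_k\ge c$ on $K$ for all large $k$, and \eqref{eq:v} yields $kv_k\le Vke^{-ck}$ on $K$.
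\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:D} and~\ref{thm:N}]
By (H2), $w_\infty$ is positive on $\overline{\Omega_0}\times[\tau,T]$ in the Dirichlet case and on $\overline\Omega\times[\tau,T]$ in the Neumann case. So the assertions about $v_k$ follow from Lemma~\ref{lem:v}.

To treat $u_k$, fix $\e>0$ and consider the compact set
\[
K=\{(x,t)\in\overline{Q_T}:\ u_0(x)=0,\ u_\infty(x,t)\ge\e\}.
\]
At each point of $K$ we have $t>0$, and hence $w_\infty>0$. By Lemma~\ref{lem:v},
\[
\eta_k:=M^m\sup_Kkv_k\longrightarrow0,
\]
where $\eta_k=0$ if $K$ is empty. In view of \eqref{eq:basic},
\begin{equation}\label{eq:small}
f_k\le\eta_k\qquad\text{wherever }u_\infty\ge\e .
\end{equation}

Now put $z=u_\infty-u_k-\e-\eta_kt$, so that $\partial_tz-\Delta z=f_k-\eta_k$. Where $z>0$ we have $u_\infty>\e$, and the right-hand side is nonpositive by \eqref{eq:small}. For $t>0$, the function $z_+=\max\{z,0\}$ lies in $X$, because $u_\infty-u_k\in X$ and $\e+\eta_kt>0$. Testing with it gives
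\[
\frac12\frac{d}{dt}\|z_+\|_2^2+\|\nabla z_+\|_2^2=\int_\Omega(f_k-\eta_k)z_+\,dx\le0 .
\]
Since $z_+$ is continuous and vanishes at $t=0$, it vanishes identically. Thus
\[
0\le u_\infty-u_k\le\e+T\eta_k\qquad\text{in }\overline{Q_T}.
\]
Letting $k\to\infty$ and then $\e\to0$ proves that $u_k\to u_\infty$ uniformly in $\overline{Q_T}$.
\end{proof}

\begin{remark}
If $u_0\in X$, the same computation gives a rate. In this case $E(0)=\frac12\|\nabla u_0\|_2^2$, because $u_0v_0\equiv0$, and \eqref{eq:dissipation} yields $\int_{Q_T}u_k^2f_k\le C/k$ with $C$ independent of $k$. Inequality \eqref{eq:split} holds with $\tau=0$ for every $\delta>0$. Taking $\delta=k^{-1/(m+1)}$ and using \eqref{eq:duhamel}, we find
\[
\sup_{0\le t\le T}\|u_k(t)-u_\infty(t)\|_1\le\|f_k\|_{L^1(Q_T)}\le C'k^{-\frac{m-1}{m+1}} .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brezis}
H.~Br\'ezis,
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert},
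North-Holland, Amsterdam, 1973.

\bibitem{Davies}
E.~B.~Davies,
\emph{Heat Kernels and Spectral Theory},
Cambridge University Press, Cambridge, 1989.

\bibitem{Evans}
L.~C.~Evans,
\emph{A convergence theorem for a chemical diffusion-reaction system},
Houston J. Math. \textbf{6} (1980), 259--267.

\bibitem{EHHP}
R.~Eymard, D.~Hilhorst, R.~van der Hout and L.~A.~Peletier,
\emph{A reaction-diffusion system approximation of a one-phase Stefan problem},
in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 156--170.

\bibitem{HHP}
D.~Hilhorst, R.~van der Hout and L.~A.~Peletier,
\emph{The fast reaction limit for a reaction-diffusion system},
J. Math. Anal. Appl. \textbf{199} (1996), 349--373.

\bibitem{IMMN}
M.~Iida, H.~Monobe, H.~Murakawa and H.~Ninomiya,
\emph{Vanishing, moving and immovable interfaces in fast reaction limits},
J. Differential Equations \textbf{263} (2017), 2715--2735.

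\bibitem{Lunardi}
A.~Lunardi,
\emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems},
Birkh\"auser, Basel, 1995.

\bibitem{PW}
M.~H.~Protter and H.~F.~Weinberger,
\emph{Maximum Principles in Differential Equations},
Prentice-Hall, Englewood Cliffs, 1967.

\bibitem{T23}
Y.~Tsukamoto,
\emph{Interface disappearance in fast reaction limit},
arXiv:2309.09644.

\bibitem{T26a}
Y.~Tsukamoto,
\emph{Vanishing interfaces in an asymmetric fast reaction limit},
arXiv:2604.24318.

\bibitem{T26b}
Y.~Tsukamoto,
\emph{Classification of fast reaction limits for a two-component reaction-diffusion system},
arXiv:2611.31697.

\end{thebibliography}

\end{document}
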